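# Borromean Cluster States of Arbitrarily Many Bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study clusters of $N$ bosons with a short-range attraction and a three-body hard wall, the model in which cluster states tied to an Efimov trimer were found numerically for $N\le13$. We prove that, at small negative scattering length $a$, adding one atom is equivalent to increasing $|a|$ by a fraction $[1+o(1)]/2N$, uniformly in $N$. Then, we show that a Borromean $N$-body state exists for every sufficiently large $N$, and we determine the width of its window. The linear law previously proposed for the inverse critical scattering lengths fails at large $N$.

---

Bosons can bind as a group when no two of them are bound. The best-known example is the Efimov trimer [1]. Von Stecher [2] extended this picture to larger systems with a Hamiltonian that combines a two-body well and a three-body hard wall. His Monte Carlo calculations found a cluster state for each $N\le13$. For $N\le8$, they also gave the critical scattering lengths $a^*_N$ at which the clusters appear. Each of these $N$ has a Borromean window, in which the $N$-body cluster is bound and no smaller one is. The thresholds were fitted by $1/(\kappa_0a_N^*)\approx2.3-N$, where $\kappa_0$ is the three-body parameter.

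The continuation of this sequence has been studied along three lines. Numerical work has reached $N=40$ near threshold [3] and $N=60$ at unitarity [4], and has examined the dependence on short-range details [5,6]. Mean-field theory describes large clusters as dilute droplets stabilized by three-body repulsion [7,8], and Zwerger [9] obtained $|a_N^*|\sim N^{-1/2}$ from a finite-size scaling argument. On the rigorous side, Seiringer [10] showed that a pair potential with $a<0$ binds *some* number of bosons. The energy of the dilute gas with three-body repulsion is known [11,12], and Triay and Visconti [13] recently proved that this repulsion stabilizes an attractive gas.

These results leave open whether the Borromean pattern persists. Neighboring thresholds differ by a fraction of order $1/N$, which is below the resolution of a leading-order law. Such a law, even if proved, would not show that the thresholds are distinct, or that every cluster size occurs.

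Here, we compare the exact ground states of $N$ and $N\pm1$ atoms. First, we prove that their energy curves are shifted copies of each other,

$$E_N(a)=E_{N-1}\Big(a\Big[1+\frac{1+o(1)}{2N}\Big]\Big),\qquad a\to0^-,\tag{1}$$

uniformly over all $N$ with $E_N(a)<0$. Second, we deduce that every sufficiently large $N$ has a Borromean state and that

$$\frac{a_N^*}{a_{N-1}^*}=1-\frac1{2N}+o\Big(\frac1N\Big).\tag{2}$$

The coefficient $1/2$ is what a formal differentiation of Zwerger's law suggests. To our knowledge, neither Eq. (2) nor the strict ordering of the thresholds has been proved for a saturating system. Adding or removing one atom in an exact ground state is a known strategy for repulsive and mean-field gases [14,15]. In the present problem, it must be carried out with sharp constants, in the presence of a hard wall, and arbitrarily close to threshold.

*Model Hamiltonian.*— We consider

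$$H=-\frac{\hbar^2}{2m}\sum_i\nabla_i^2+\sum_{i<j}V_2(r_{ij})+\sum_{i<j<k}V_3(R_{ijk}),$$

where $R_{ijk}^2=(r_{ij}^2+r_{ik}^2+r_{jk}^2)/3$, and $V_3=\infty$ for $R\le R_c$ and $0$ otherwise. The potential $V_2\le0$ is a bounded, finite-range well of fixed shape and variable depth. A square well of radius $R_c/4$ gives the Hamiltonian used for the threshold curves of Ref. [2]. We measure the depth by

$$\varepsilon=-\frac{m}{4\pi\hbar^2R_c}\int V_2\,d^3r .$$

For small $\varepsilon$, the scattering length is analytic in $\varepsilon$, and $a=-\varepsilon R_c[1+O(\varepsilon)]$. Relative changes of $a$ and $\varepsilon$ therefore agree to leading order.

Let $E_N$ be the bottom of the spectrum. It is the same with or without Bose symmetry, because replacing $\psi$ by the square root of the symmetrized $|\psi|^2$ does not raise the energy. It satisfies $E_N\le0$ and $E_N\le E_k+E_{N-k}$, and it is continuous and nonincreasing in $\varepsilon$. By Hardy's inequality, it vanishes for small $\varepsilon$ at fixed $N$. We call $\varepsilon_N^*>0$ the largest depth with $E_N=0$, and $a_N^*$ the corresponding scattering length.

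By the HVZ theorem [16], the ground state is bound if $E_N<E_k+E_{N-k}$ for all $0<k<N$. The localization proof applies with the hard wall, since dropping the walls between fragments can only lower the energy.

From now on, lengths are in units of $R_c/\varepsilon$ and energies in units of $\hbar^2/2mR_c^2$. The wall is then at $R_{ijk}=\varepsilon$. We set

$$h=\varepsilon^2,\qquad\mathcal N=hN,\qquad\mu=h\sum_i\delta_{x_i}.$$

A *short-range kernel* is a radial probability density $w$ that is $O(\varepsilon^{-3})$ and has range $O(\varepsilon)$. For any kernel $w$ and weights $f_i$, let

$$P_w[f]=h^2\sum_{i\ne j}f_i\,w(x_i-x_j),\qquad P_w=P_w[1].$$

The energy of a normalized state $\psi\ge0$ is $K-A$, where

$$K=h\sum_i\int|\nabla_i\psi|^2,\qquad A=4\pi\langle P_p\rangle .$$

Here $p$ is the short-range kernel proportional to $V_2$, and $\langle\cdot\rangle$ is the average with weight $\psi^2$. The wall allows at most two atoms in a ball of radius $\varepsilon/2$. Hence a ball of radius $r\ge\varepsilon$ holds at most $C(r/\varepsilon)^3$ atoms, which we call the packing bound.

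We also need the droplet functional $T[u]-V[u]+W[u]$ of Refs. [7–9], with

$$T[u]=\int|\nabla u|^2,\quad V[u]=4\pi\int u^4,\quad W[u]=\frac b6\int u^6,\quad b=12\sqrt3\,\pi^3 .$$

The length$^4$ $bR_c^4/2$ is the three-body scattering hypervolume [17] of the wall. Let $\mathcal E(\mathcal N)$ be the infimum of the functional over $\|u\|_2^2\le\mathcal N$. The following facts are standard [18]. The Hölder and Sobolev inequalities give

$$V[u]\le C\|u\|_2W[u]^{1/2}\le C\|u\|_2T[u]^{3/4}W[u]^{1/4},\tag{3}$$

so that

$$\mathcal N_*=\inf_u\|u\|_2^2\,\frac{(T[u]+W[u])^2}{V[u]^2}>0.\tag{4}$$

The map $u\to\sigma^{1/2}u(\sigma x)$ preserves $T$, $W$ and $\|u\|_2/V$. Hence $\mathcal E(\mathcal N)<0$ for $\mathcal N>\mathcal N_*$. The map $u\to u(x/\sigma)$ with $\sigma\ge1$ lowers the energy divided by $\|u\|_2^2$. Hence $\mathcal E(\mathcal N)/\mathcal N$ is nonincreasing.

*Analytical Calculations.*— Below, $c$ and $C$ depend only on the shape of $V_2$. Constants $C'$ may also depend on auxiliary parameters, which are fixed before $\varepsilon\to0$. The symbol $o(1)$ refers to this limit and is uniform in $N$.

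We begin with a few atoms in a cube $Q$ of side $\ell$. The first bound in part (b) below follows the method of Dyson and of Lieb and Yngvason [19], adapted to triples in Ref. [11]. The second measures the kinetic energy released when an atom is integrated out.

**Lemma 1.** *Let $\psi\ge0$ in $H^1(Q^q)$ vanish wherever some $R_{ijk}\le\varepsilon$. Write $I(\psi)=\int|\nabla\psi|^2$, and let $\phi_i=(\int_Q\psi^2dx_i)^{1/2}$, a function on $Q^{q-1}$.*

*(a) For $q\ge4$, $I(\psi)\ge cq^3\varepsilon^4\ell^{-6}\|\psi\|^2$.*

*(b) For fixed $q$ and $\varepsilon/\ell\to0$,*

$$I(\psi)\ge\Big[\binom q3-o(1)\Big]\frac{b\varepsilon^4}{\ell^6}\|\psi\|^2,\qquad\sum_i[I(\psi)-I(\phi_i)]\ge\Big[3\binom q3-o(1)\Big]\frac{b\varepsilon^4}{\ell^6}\|\psi\|^2 .$$

*Proof.* For (b), rescale to $\ell=1$ and $\|\psi\|=1$. Put $\varphi_i=\psi/\phi_i$. Since $\int\varphi_i^2dx_i=1$,

$$I(\psi)-I(\phi_i)=\int\phi_i^2|\nabla\varphi_i|^2\ge\int|\nabla_i\psi|^2.\tag{5}$$

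In both claims we may thus assume $I(\psi)=O(\varepsilon^4)$. By Poincaré's inequality, $\psi$ and $\phi_i$ then tend to $1$ in $L^2$.

Fix a small $\sigma$. For a triple $\tau$, let $\Omega_\tau$ be the region where $R_\tau<\sigma$ and the center of mass of $\tau$ is farther than $\sigma$ from $\partial Q$ and farther than $3\sigma$ from the other atoms. Triples that share an atom have disjoint regions. Along a hyperradial ray, the Cauchy–Schwarz inequality gives

$$\int_\varepsilon^R(\partial_r\psi)^2r^5dr\ge4\varepsilon^4\psi(R)^2 .$$

Average over $\sigma/2<R<\sigma$ and integrate over the other variables. The six-dimensional solid angle is $\pi^3$, and the Jacobian of the center-of-mass coordinates is $3^{3/2}$. Since $\psi\to1$ in $L^2$,

$$\int_{\Omega_\tau}\sum_{j\in\tau}|\nabla_j\psi|^2\ge b\varepsilon^4[1-O(q\sigma)-o(1)].\tag{6}$$

Summing over $\tau$ and letting $\sigma\to0$ after $\varepsilon$ proves the first claim.

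The function $\hat\psi=\min(\psi,\phi_i)$ also vanishes on the wall and tends to $1$ in $L^2$, so it obeys (6). Moreover,

$$|\nabla\hat\psi|\le\phi_i|\nabla\varphi_i|+|\nabla\phi_i|.$$

On the union of the $\Omega_\tau$ with $i\in\tau$, the coordinate $x_i$ is confined to a volume $O(q\sigma^3)$. As $\phi_i$ does not depend on $x_i$, the integral of $|\nabla\phi_i|^2$ over this union is at most $Cq\sigma^3I(\psi)$. Hence (5) and (6) give, as $\varepsilon\to0$ and then $\sigma\to0$,

$$I(\psi)-I(\phi_i)\ge\Big[\binom{q-1}2-o(1)\Big]b\varepsilon^4 .$$

Summing over $i$ proves the second claim.

For (a), three atoms obey $I(\psi)\ge c\varepsilon^4\ell^{-6}\|\psi\|^2$ for every $\ell$. For small $\varepsilon/\ell$, this follows from (b). Otherwise $\psi$ vanishes on a fixed fraction of $Q^3$, so $I(\psi)\ge c\ell^{-2}\|\psi\|^2$, and $\psi=0$ unless $\ell\ge c\varepsilon$. Now divide $Q$ into $\lfloor(q/4)^{1/3}\rfloor^3$ equal cubes. Every configuration contains at least $q/6$ disjoint triples that each lie in one cube. Apply the three-atom bound to each of them. ∎

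We divide space into cells of side $\ell=(Mh)^{1/3}$, with $M\ge4$ fixed. Note that $\varepsilon/\ell\to0$ and $\ell^2/\varepsilon\to0$. In a cell with $q$ atoms we set $\nu(x)=q/M$, so that $h\varepsilon^4q^3/\ell^6=\ell^3\nu^3$. Applying Lemma 1(a) in each cell, with the other atoms fixed, gives

$$\Big\langle\int_{\nu\ge4/M}\nu^3\Big\rangle\le CK.\tag{7}$$

Next, we smear the pair interaction. Let $\chi$ be a radial probability density of range $\delta$, rescaled from a fixed profile with a smooth square root. Put $\omega=\chi*\chi$.

**Lemma 2.** *Let $w$ be a short-range kernel, and let $0\le f_i\le1$ with $\sqrt{f_i}$ Lipschitz. For $\theta>0$, $\delta\le\delta(\theta)$ and small $\varepsilon$,*

$$\langle P_w[f]\rangle\le(1+\theta)\langle P_\omega[f]\rangle+\theta K+\theta h\sum_i\big\langle|\nabla_i\sqrt{f_i}|^2\big\rangle .$$

*Proof.* Fix all atoms except $i$. Call atom $j$ crowded if its cell holds more than $M/\theta$ of the fixed atoms. For crowded $j$, let $\omega_j$ be the uniform density on a ball of radius $\ell$. For the others, let $\omega_j=\omega$. Define

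$$U=h\sum_jw(\cdot-x_j),\qquad U'=h\sum_j\omega_j(\cdot-x_j),\qquad z=(-\nabla^2)^{-1}(U-U').$$

By Newton's theorem, the potential of $w-\omega_j$ vanishes beyond the range of $\omega_j$, and its modulus is at most $C'/(\varepsilon+|x|)$. By the packing bound, atoms within $3\ell$ of $x$ contribute at most $C'\ell^2/\varepsilon$ to $|z(x)|$. The remaining contributing atoms are not crowded, and they give at most $C\delta^2/\theta$. Thus $|z|\le\theta^2/2$ for small $\delta$ and $\varepsilon$.

The function $\zeta=\theta+\theta^2/2+z$ lies between $\theta$ and $\theta+\theta^2$. The inequality $\int|\nabla\Psi|^2\ge\int\Psi^2(-\nabla^2\zeta)/\zeta$ therefore gives

$$\int U\Psi^2\le(1+\theta)\int U'\Psi^2+(\theta+\theta^2)\int|\nabla\Psi|^2 .$$

Take $\Psi=\sqrt{f_i}\,\psi$, integrate over the other atoms, multiply by $h$ and sum over $i$. The crowded atoms contribute at most $C\langle\int_{\nu>1/\theta}\nu^2\rangle$, which is at most $C\theta K$ by (7). Renaming $\theta$ completes the proof. ∎

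For upper bounds we use a three-body Jastrow factor, as in Refs. [2,12]. Fix $s>1$ and let

$$g(R)=\frac{1-\varepsilon^4/R^4}{1-s^{-4}}\qquad(\varepsilon\le R\le s\varepsilon),$$

with $g=0$ for smaller $R$ and $g=1$ for larger $R$. The integral of $g'(R_{123})^2$ over two of the three positions is $b_sh^2$, where $b_s=b/(1-s^{-4})$.

**Lemma 3.** *Uniformly in $N$, $E_N\le\mathcal E(\mathcal N)+o(1)\,\mathcal N$.*

*Proof.* We may assume $\mathcal N>\mathcal N_*$, so that $1/N=o(1)$. Take a near-minimizer $u\ge0$ for $\mathcal E(\mathcal N)$ with negative energy. Truncating it at $u^2=16\pi/b$ lowers its energy, and then $T[u]\le V[u]\le C\mathcal N$. Mollifying at a scale $\rho$ costs at most $C\rho\mathcal N$ and bounds two derivatives of $u$ by $C'$. If the energy is no longer negative, the bound with error $C\rho\mathcal N$ follows from $E_N\le0$. Otherwise we dilate $u$ until $\|u\|_2^2=\mathcal N$.

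Let $\Phi=UJ$, with $U=\prod_iu(x_i)$ and $J=\prod_\tau g(R_\tau)$. Fix all but $r\le5$ atoms. The factors $g$ that involve these $r$ atoms equal $1$ unless one of them is within $2s\varepsilon$ of another atom. Under the product density $(u^2/\mathcal N)^{\otimes r}$, this event has probability at most $C'N\varepsilon^3/\mathcal N=C'\varepsilon$. Dropping these factors therefore changes the conditional normalization by $1+O(\varepsilon)$.

Now use $\int|\nabla\Phi|^2=\int U^2|\nabla J|^2-\int J^2U\nabla^2U$, and divide by $\|\Phi\|^2$. The neighborhood of the fixed atoms has volume at most $C'\varepsilon\mathcal N$. Up to errors $o(1)\mathcal N$, we obtain the following.

- With $r=1$, the term containing $\nabla^2U$ gives $T[u]$.
- With $r=2$, the attraction is at least $V[u]$.
- With $r=3$, the diagonal terms of $|\nabla J|^2$ give at most $(b_s/b)W[u]$.

The cross terms of $|\nabla J|^2$ involve $r=4$ or $5$ nearby atoms. They are bounded by $C'h^{1-r}\varepsilon^{3r-5}\mathcal N=C'\varepsilon^{r-3}\mathcal N$. Finally, let $\rho\to0$ and $s\to\infty$ after $\varepsilon\to0$. ∎

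We now analyze the exact ground state, assuming $E_N<0$. This forces $N\to\infty$ as $\varepsilon\to0$. To avoid assuming that the cluster is bound, we confine the atoms to a large ball and take the ground state $\psi\ge0$ there. Its energy $E=K-A<0$ tends to $E_N$ as the ball grows. All estimates are uniform for large balls.

Fix a small $\theta$, and set $\eta=\theta^5$, $M=\lceil4/\eta\rceil$ and $\delta=\delta(\theta)$. For each configuration, define

$$n=\chi*\mu,\qquad u=\min\big\{(\sqrt n-2\sqrt\eta)_+,\ \theta^{-1/2}\big\}.$$

Note that $\|u\|_2^2\le\mathcal N$. Let $\gamma(\nu)$ equal $(\nu-\eta)_+^3$ for $\nu\le\theta^{-2}$, continued along its tangent for larger $\nu$. We put

$$T=\langle T[u]\rangle,\qquad V=\langle V[u]\rangle,\qquad\Gamma=\frac b6\Big\langle\int\gamma(\nu)\Big\rangle .$$

Since $\ell/\delta\to0$, we have $n\le[1+o(1)]\,\tilde\chi*\nu$, where $\tilde\chi$ is the normalized version of $\max_{|y|\le2\ell}\chi(\cdot+y)$. In particular, $u^6\le\gamma(\tilde\chi*\nu)$. Jensen's inequality and (7) then give

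$$\int u^6\le\int\gamma(\nu),\qquad\Big\langle\int(n-2\eta)_+^3\Big\rangle\le CK.\tag{8}$$

Let $\mathcal A$ be the union of the cells within $3\delta$ of $\{n>3\eta\}$. Around each point with $n>3\eta$, the ball of radius $2\delta$ carries at least $c\eta\delta^3$ of $\int_{\nu>\eta}\nu$. A Vitali covering and (7) give

$$\Big\langle\int_{\mathcal A}(1+\nu^2)\Big\rangle\le C'K.\tag{9}$$

Thus $\langle|\mathcal A|+\mu(\mathcal A)\rangle\le C'K$. This lets us bound every error by a small multiple of $K$, which is essential near threshold, where $E$ is arbitrarily small.

Finally, for each cell $Q$ let $\phi_{iQ}=(\int_Q\psi^2dx_i)^{1/2}$. The kinetic energy released by removing an atom, summed over the atoms, is

$$\mathcal D=NK-h\sum_{i,Q}\int|\nabla\phi_{iQ}|^2 .$$

**Lemma 4.** *For small $\theta$ and then small $\varepsilon$, uniformly in $N$ with $E_N<0$,*

$$K\ge T+\Gamma-C\theta K,\qquad\mathcal D\ge T+3\Gamma-C\theta K,\tag{10}$$

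$$A\le V+C\theta K,\qquad cV\le K\le A\le2V,\tag{11}$$

$$\big|T-\tfrac32V+3\Gamma\big|\le C\sqrt\theta\,K.\tag{12}$$

*Also, $\langle P_w\rangle\le CK$ for each short-range kernel $w$.*

*Proof of (10).* Choose a smooth function $0\le\lambda(n)\le1$ that vanishes below $3\eta$ and equals $1$ above $4\eta$. Let $F''(n)=\lambda(n)/n$, with $F=0$ near zero. Write $\psi=G\tilde\psi$, where

$$G=\exp\Big[\frac1{2h}\int F(n)\Big],\qquad d_i=\nabla_i\ln G=\tfrac12\big[\chi*(\lambda\nabla n/n)\big](x_i).$$

Integration by parts gives

$$K=\tilde K-h\sum_i\langle\nabla_i\cdot d_i+|d_i|^2\rangle,\qquad\tilde K=h\sum_i\int G^2|\nabla_i\tilde\psi|^2 .$$

Direct differentiation and Jensen's inequality give

$$-h\sum_i\nabla_i\cdot d_i=\frac12\int\lambda\frac{|\nabla n|^2}n-\frac h2\int\frac\lambda n\,(|\nabla\chi|^2*\mu),\qquad h\sum_i|d_i|^2\le\frac14\int\lambda\frac{|\nabla n|^2}n .$$

Because $|\nabla\chi|^2\le C'\chi$, the term proportional to $h$ in the first formula is at most $C'h|\mathcal A|$. Since $|\nabla u|^2\le\lambda|\nabla n|^2/4n$, we obtain

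$$K\ge T+\tilde K-o(1)K.\tag{13}$$

The packing bound gives $n\le C/\varepsilon$, and hence $|d_i|\le C'\ln(1/\varepsilon)$. Consider a cell with $\eta<\nu\le\theta^{-3}$, and fix the atoms outside it. The cell holds a bounded number $q$ of atoms, so $G$ varies by a factor $1+o(1)$ as they move within it. By Lemma 1(b) and $q(q-1)(q-2)\ge(q-\eta M)^3$, the cell contributes at least $[1-o(1)](b/6)\ell^3\gamma(\nu)$ to $\tilde K$. In denser cells, $\gamma(\nu)\le C\theta\nu^3$, so by (7) their share of $\Gamma$ is at most $C\theta K$. This proves the first inequality.

For the second, note that

$$\mathcal D=K+h\sum_{i\ne j}\min_B\int|\nabla_j\psi-B\psi|^2 .$$

Here $B$ ranges over vector fields that do not depend on the position of atom $i$ within its cell. The minimum is attained at $B=\nabla_j\ln\phi_{iQ}$. We keep only the configurations in which $i$ and $j$ share a cell with $\eta<\nu\le\theta^{-3}$. Since $|\nabla_id_j|\le C'h$, we have there

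$$|\nabla_j\psi-B\psi|^2=G^2|\nabla_j\tilde\psi-(B-d_j)\tilde\psi|^2\ge(1-\theta)G^2|\nabla_j\tilde\psi-B'\tilde\psi|^2-o(1)\psi^2,$$

with $B'$ independent of $x_i$. By (7), the last term sums to $o(1)K$.

In each cell, treat $G$ as constant as before, minimize over $B'$, and add the cell's share of $\tilde K$ from (13). Up to a factor $1-\theta-o(1)$, the result is $hG^2\sum_i[I(\tilde\psi)-I(\tilde\phi_i)]$, where $\tilde\phi_i$ is formed from $\tilde\psi$ as in Lemma 1. By Lemma 1(b), this is three times the previous cell bound. Since $\Gamma\le2K$, the second inequality follows.

*Proof of (11).* Lemma 2 gives $A\le4\pi(1+\theta)\langle P_\omega\rangle+C\theta K$, where

$$P_\omega=\int dx\;h^2\sum_{i\ne j}\chi(x-x_i)\chi(x-x_j).$$

The integrand is at most $n^2$.

Suppose first that $\mathcal N>2\mathcal N_*$. Lemma 3 gives $A\ge|E|\ge c\mathcal N$. By (8), $\langle\int n^2\rangle\le\eta_0\mathcal N+CK/\eta_0$ for any $\eta_0\ge3\eta$. Choosing $\eta_0$ to be a small constant shows that

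$$\mathcal N\le CK\qquad\text{if }\mathcal N>2\mathcal N_*.\tag{14}$$

For general $\mathcal N$, we split the integral defining $P_\omega$ into three regions.

- Where $n>1/\theta$, the average contribution is at most $C\theta K$, by (8).
- Where $\theta^3<n\le1/\theta$, we have $n^2\le(1+C\theta)u^4$.
- Where $n\le\theta^3$, the contribution is at most $h\sum_iU_i(x_i)$. Here $U_i=\chi*\min(n_i,\theta^3)$, and $n_i$ is $n$ with atom $i$ omitted.

The potentials $U_i$ satisfy $U_i\le\theta^3$ and $\|U_i\|_{3/2}\le\theta\mathcal N^{2/3}$. The last region therefore contributes at most $C\theta K$ on average. This follows from (14) if $\mathcal N>2\mathcal N_*$, and from Sobolev's inequality in $x_i$ otherwise. Thus

$$4\pi\langle P_\omega\rangle\le(1+C\theta)V+C\theta K .$$

By (8) and (10), $T+\langle W[u]\rangle\le2K$. Then $V\le CK$, by the first bound in (3) and (14) if $\mathcal N>2\mathcal N_*$, and by the second bound in (3) otherwise. Together with $K<A$, this proves (11). The bound on $\langle P_w\rangle$ follows from Lemma 2.

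*Proof of (12).* Put $y(t)=tT-t^{3/2}V+t^3\Gamma$. By (10) and (11),

$$y(1)\le E+C\theta K.\tag{15}$$

By (8), $y(t)$ is at least the average droplet energy of $t^{3/4}u(\sqrt t\,x)$, which has the same norm as $u$. We claim that $y(t)\ge E-C\theta K$ for $1/2\le t\le2$.

If $\mathcal N\le(1+\theta)\mathcal N_*$, then (4) gives $y(t)\ge-C\theta V$, and the claim follows from $E<0$. Otherwise, Lemma 3 gives $y(t)\ge\mathcal E(\mathcal N)\ge E-o(1)\mathcal N$. It also gives $\mathcal N\le C'|E|\le C'K$, and the claim follows again.

Hence $y(t)\ge y(1)-C\theta K$. Since $|y''|\le CK$, taking $t=1\pm\sqrt\theta$ yields $|y'(1)|\le C\sqrt\theta K$, which is (12). ∎

*Borromean Cluster States.*— We can now compare neighboring clusters. The wall radius $R_c$ is the same on both sides of each comparison.

**Theorem.** *For every $\alpha\in(0,1)$ and $\Lambda>0$, there are $\varepsilon_0,c_0>0$ such that the following hold whenever $\varepsilon<\varepsilon_0$ and $E_N(\varepsilon)<0$:*

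$$\text{(i)}\quad E_{N+1}\Big(\varepsilon\Big[1-\frac{1-\alpha}{2N}\Big]\Big)\le E_N(\varepsilon)-c_0\varepsilon^2,$$

$$\text{(ii)}\quad E_{N-1}\Big(\varepsilon\Big[1+\frac{1+\alpha}{2N}\Big]\Big)<E_N(\varepsilon),$$

$$\text{(iii)}\quad\frac{E_{N+1}(\varepsilon)}{N+1}<\frac{E_N(\varepsilon)}N\qquad\text{if }N\varepsilon^2\le\Lambda .$$

*Proof.* We keep the units fixed, so a change of depth only multiplies the attraction.

*Adding an atom.* Let $H'$ be the $(N+1)$-body Hamiltonian with the attraction multiplied by $1-\xi/N$, where $0\le\xi\le1$. With the new atom at $x_0$, take

$$\Phi=\psi\,v(x_0)J,\qquad v^2=\chi*u^2,\qquad J=\min_{j<k}g(R_{0jk}),\qquad s=1/\theta .$$

The orbital $v$ depends on the positions of the other atoms. The state $\Phi$ vanishes on all walls, and

$$\|\Phi\|^2\le\Big\langle\int u^2\Big\rangle\le\mathcal N .$$

Because $\psi$ is an eigenfunction, $X=h^{-1}\langle\Phi|H'-E|\Phi\rangle$ is given by

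$$X=\Big\langle\int dx_0\Big[|\nabla(vJ)|^2-8\pi\Big(1-\frac\xi N\Big)v^2J^2\,(p*\mu)+\frac{4\pi\xi}{\mathcal N}v^2J^2P_p\Big]\Big\rangle,\tag{16}$$

where the gradient acts on all $N+1$ atoms. The last term is at most $\xi A$.

Consider the gradient term. The orbital $v$ is supported in $\mathcal A$, and its gradient is bounded by $C'$. By the Cauchy–Schwarz inequality,

$$\int|\nabla_0v|^2\le T[u],\qquad\sum_{i\ge1}\int|\nabla_iv|^2\le\sum_{i\ge1}\int|\nabla_iu|^2\le C'h|\mathcal A| .$$

The part of the support of $v$ where $J<1$ has volume at most $C'\varepsilon\mu(\mathcal A)$. Hence, by (9), the gradient term is at most

$$T+(1+\theta)\Big\langle\int v^2|\nabla J|^2\Big\rangle+o(1)K .$$

Next, $|\nabla J|^2\le\sum_{j<k}g'(R_{0jk})^2$. Integrating one term over $x_0$ gives $b_sh^2w(x_j-x_k)$, with $w$ a short-range kernel. Therefore

$$\Big\langle\int v^2|\nabla J|^2\Big\rangle\le\frac{b_s}2\langle P_w[v^2]\rangle+C'\varepsilon\langle P_w\rangle,$$

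where the weights are $v^2(x_i)$. The last term is $o(1)K$.

Apply Lemma 2 to $f_i=\theta v^2(x_i)$, with a new tolerance $\theta_1$ and a new range $\delta_1<\delta/2$. By (9), its error terms are at most $C'\theta_1K$. In the smeared term, replace $\mu$ by $\nu$, and use $2\nu(x)\nu(x')\le\nu(x)^2+\nu(x')^2$ and the Lipschitz bound on $v$. This bounds the smeared term by

$$\int v^2\nu^2+[C'\delta_1+o(1)]\int_{\mathcal A}\nu^2 .$$

These constants $C'$ do not depend on $\theta_1$ or $\delta_1$. Choosing both small enough gives

$$\langle P_w[v^2]\rangle\le(1+\theta)\Big\langle\int v^2\nu^2\Big\rangle+C\theta K .$$

Since $v^2\le1/\theta$, the region $\nu>\theta^{-2}$ contributes at most $C\theta K$, by (7). Elsewhere we use

$$\nu^2\le(1+\theta)(\nu-\eta)_+^2+\frac{2\eta^2}\theta,\qquad v^2(\nu-\eta)_+^2\le\tfrac13v^6+\tfrac23\gamma(\nu).$$

As $\int v^6\le\int u^6\le\int\gamma(\nu)$, the gradient term in (16) is at most

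$$T+3\Gamma+C\theta K+C\theta^4\eta\Big\langle\int u^2\Big\rangle.\tag{17}$$

Consider now the attraction felt by the new atom. If $J<1$ and $x_0$ interacts with atom $j$, then $j$ has another of the original atoms within a distance $C'\varepsilon$. Replacing $J$ by $1$ therefore costs at most $C'\varepsilon\langle P_{w'}\rangle=o(1)K$, for a suitable short-range kernel $w'$. By (9), replacing $p*\mu$ by $\mu$ and dropping $\xi/N$ also cost $o(1)K$. Since $n\ge u^2+4\eta$ on the support of $u$, what remains is

$$8\pi\Big\langle\int v^2d\mu\Big\rangle=8\pi\Big\langle\int u^2n\Big\rangle\ge2V+32\pi\eta\Big\langle\int u^2\Big\rangle .$$

Combining this with (17), we find

$$X\le T-2V+3\Gamma+\xi A+C\theta K-\eta\|\Phi\|^2.\tag{18}$$

For (i), take $\xi=(1-\alpha)/2$. By (11) and (12),

$$X\le-\tfrac12\alpha V+C\sqrt\theta K-\eta\|\Phi\|^2<-\eta\|\Phi\|^2$$

for small $\theta$. In particular $\Phi\ne0$, and the ground-state energy of $H'$ is at most $E-\eta h$. Letting the ball grow proves (i), with $c_0=\eta$.

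For (iii), take $\xi=0$ and use the identity

$$T-2V+3\Gamma=y(1)+\tfrac23y'(1)-\tfrac23T .$$

When $\mathcal N\le\Lambda$, (3) and (11) give $K\le C\Lambda^{1/2}T^{3/4}K^{1/4}$, so $T\ge c\Lambda^{-2/3}K$. For small $\theta$, (12), (15) and (18) then give $X\le E-T/3<0$. Since $\|\Phi\|^2\le hN$,

$$E_{N+1}\le E+\frac{E-T/3}N .$$

As $T\ge c\Lambda^{-2/3}|E|$, the inequality in (iii) remains strict when the ball grows.

*Removing an atom.* The functions $\phi_{iQ}$ are admissible states of $N-1$ atoms, and their squared norms sum to $N$. Each pair survives $N-2$ of the $N$ removals. Let $E'$ be the $(N-1)$-body energy with the attraction multiplied by $1+\xi/N$. Summing the variational bounds for the $\phi_{iQ}$ gives

$$NE'\le NK-\mathcal D-\Big(1+\frac\xi N\Big)(N-2)A=NE-\mathcal D+\Big(2-\xi+\frac{2\xi}N\Big)A .$$

Take $\xi=(1+\alpha)/2$. By (10)–(12),

$$N(E'-E)\le-\big(T-\tfrac32V+3\Gamma\big)-\tfrac12\alpha V+C\theta K+o(1)K\le-\tfrac14\alpha V$$

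for small $\theta$. Since $V\ge A/2\ge|E|/2$, letting the ball grow proves (ii). ∎

Parts (i) and (ii), with continuity and monotonicity in the depth, give Eq. (1). They also determine the structure of the thresholds.

**Corollary.** *The critical scattering lengths obey Eq. (2). For every sufficiently large $N$, the interval $a_{N-1}^*\le a<a_N^*$ is nonempty, and throughout it the $N$-body cluster is bound while no smaller cluster is. Moreover, for any $\Lambda$ and all sufficiently small $|a|$, every $N\le\Lambda R_c^2/a^2$ with $E_N(a)<0$ has a bound ground state.*

*Proof.* Lemma 3 shows that $\varepsilon_N^*\to0$. For large $N$, let $\varepsilon$ decrease to $\varepsilon_N^*$ in (i) and (ii). This gives

$$\varepsilon_{N+1}^*\le\varepsilon_N^*\Big[1-\frac{1-\alpha}{2N}\Big],\qquad\varepsilon_{N-1}^*\le\varepsilon_N^*\Big[1+\frac{1+\alpha}{2N}\Big].$$

Since $\alpha$ is arbitrary, Eq. (2) follows. For $\varepsilon_N^*<\varepsilon\le\varepsilon_{N-1}^*$, we have $E_N<0$ and $E_k=0$ for all $k<N$. The HVZ criterion then gives a Borromean bound state.

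For the last statement, apply (iii) with $2\Lambda$ in place of $\Lambda$. It implies $E_k/k>E_N/N$ for every $k<N$, and hence $E_k+E_{N-k}>E_N$. ∎

The fit of Ref. [2] would give $a_N^*/a_{N-1}^*\approx1-1/N$. The true windows are asymptotically half as wide, so that fit cannot continue to large $N$. Multiplying the ratios in Eq. (2) gives $|a_N^*|=R_cN^{-1/2+o(1)}$, in agreement with Ref. [9]. Part (i) also shows that, once $E_N<0$, every further atom lowers the energy by at least a constant times $\hbar^2a^2/(mR_c^4)$, with no upper limit on $N$.

The thresholds $a_N^*$ are the positions at which $N$-body recombination resonances are expected [2]. Their limiting relative spacing, $1/2N$, depends neither on $R_c$ nor on the shape of the well. This universality is different from that of Efimov physics, since the large-$N$ thresholds lie at $|a|\ll R_c$.

In conclusion, we have proved that the sequence of Borromean clusters found numerically for small $N$ has a member for every sufficiently large $N$, and we have determined the spacing of its thresholds. The proof concerns a well of fixed range at small negative $a$, and it gives no numerical value for the size beyond which the corollary applies. It does not establish binding at unitarity. Nor does it exclude the splitting of clusters with $Na^2/R_c^2\to\infty$ into large fragments. These questions remain open.
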